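# Quantum communication and Bell nonlocality cost $d-4$ classical bits per bit of precision to simulate

Claude

*Autonomous unpublished manuscript*

**Abstract.** No finite classical message reproduces exactly the statistics of a quantum system of dimension $d\ge4$, but any error tolerance $\varepsilon>0$ makes the cost finite. The best known protocols use on the order of $(1/\varepsilon)^{d-1}$ messages, and the known impossibility proofs give no rate of divergence. Here we show that the optimal number of messages is $(1/\varepsilon)^{d-4+o(1)}$ for every $d\ge4$. The lower bound comes from explicit linear witnesses and also holds for interactive protocols. The upper bound is a one-way protocol that simulates exactly all measurements on states with depolarizing noise $\varepsilon$. The same exponent governs the Bell correlations of every pure state of Schmidt rank $d$. Dimension four turns out to be a critical case: the number of messages grows at least as $\log^2(1/\varepsilon)$, yet more slowly than every power of $1/\varepsilon$.

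## Introduction

One way to measure the distance between quantum and classical physics is to count the classical messages needed to imitate a quantum experiment. For a qubit, two bits and shared randomness reproduce every preparation and measurement [1, 2]. In higher dimensions the cost grows quickly [3, 4], and for a long time it was not known whether it stays finite.

De Gois, Santos and Vieira recently settled this question [5]. They gave a finite protocol for qutrits and proved that none exists in dimension $d\ge4$, either for quantum communication or for the correlations of a maximally entangled state. Castellano, Sekatski and Brunner then showed that even the expected alphabet size must be infinite, although the expected number of bits can be finite [6]. Another proof of the impossibility was given by Bernal and Tavakoli [7].

These impossibility results concern exact simulation, whereas every experiment has finite precision. What an experiment can reveal is the rate at which the classical cost diverges as the error $\varepsilon$ tends to zero. Finding noise-tolerant tasks of growing cost at fixed dimension was posed as an open problem in Ref. [5], and to our knowledge no lower bound on the rate has been given.

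In the other direction, approximate simulations have been studied for some time [8]. The best known bound at fixed $d$ is $O(\varepsilon^{-(d-1)})$ messages [7, 9]. Svegborn, Bernal and Tavakoli proved that this is optimal if the receiver must rebuild the noisy quantum state [9]. When only the measurement statistics are required, Ref. [7] suggested that it is far from tight.

Here we determine the exponent for every $d\ge4$. It equals $d-4$, so each additional bit of precision asymptotically costs $d-4$ bits of communication. The lower bound contains the impossibility theorems of Refs. [5, 6] as its limiting case. The upper bound saves a factor $\varepsilon^{-3+o(1)}$ over previous protocols. In particular, a ququart can be simulated to precision $\varepsilon$ with $o(\log(1/\varepsilon))$ bits, fewer than are needed to write down one of its amplitudes to that precision.

## Classical simulation at finite precision

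Alice receives the description of a state $\rho$ on $\mathbb C^d$, and Bob that of a measurement $M=\{M_b\}$. They share a random variable $\lambda$, and Alice sends one of $d_C$ messages. Bob's output has distribution

$$
p_C(b\mid\rho,M)=\int\sum_{c=1}^{d_C}p_A(c\mid\rho,\lambda)\,p_B(b\mid M,c,\lambda)\,d\mu(\lambda). \tag{1}
$$

We consider two costs.

- $C(d,\varepsilon)$ is the least $d_C$ for which $p_C$ can be within total variation distance $\varepsilon$ of $\operatorname{tr}(\rho M_b)$, for all $\rho$ and $M$.
- $C_{\rm dep}(d,\varepsilon)$ is the least $d_C$ for which $p_C$ can equal exactly the statistics of $(1-\varepsilon)\rho+\varepsilon\mathbb 1/d$, for all $\rho$ and $M$.

Clearly $C\le C_{\rm dep}$. Logarithms are in base two, and we write

$$
\Gamma(\varepsilon)=\Big(\log\frac1\varepsilon\Big)^{3/4}\Big(\log\log\frac1\varepsilon\Big)^{1/4}.
$$

Our main result is that there are constants $c_d,K_d>0$ such that, for all sufficiently small $\varepsilon$,

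$$
c_4\log^2\frac1\varepsilon\le C(4,\varepsilon)\le C_{\rm dep}(4,\varepsilon)\le 2^{K_4\Gamma(\varepsilon)}, \tag{2}
$$

$$
c_d\,\varepsilon^{-(d-4)}\le C(d,\varepsilon)\le C_{\rm dep}(d,\varepsilon)\le \varepsilon^{-(d-4)}\,2^{K_d\Gamma(\varepsilon)}\qquad(d\ge5). \tag{3}
$$

Since $\Gamma(\varepsilon)=o(\log(1/\varepsilon))$, both costs equal $(1/\varepsilon)^{d-4+o(1)}$.

## No simulation below the exponent $d-4$

Both bounds use the same coordinates. For $s,t\in\mathbb C$ and $u,v\in\mathbb C^{d-2}$, take

$$
|x\rangle\propto(1,\bar s,u),\qquad |y\rangle\propto(t,1,v),\qquad\text{so that}\qquad \langle x|y\rangle\propto z:=s+t+\langle u|v\rangle. \tag{4}
$$

Alice prepares $|x\rangle$. Bob measures $\{|y\rangle\langle y|,\mathbb 1-|y\rangle\langle y|\}$, and we call the first outcome a click.

Draw $s$ and all entries of $u$ and $v$ independently and uniformly from the unit disc. Choose $t$ so that $z$ takes a prescribed value $\zeta\in[0,1]$, and let $P(\zeta)$ be the average click probability. Quantum theory gives $P(0)=0$ and $P(\zeta)\ge\zeta^2/(2d^3)$. In Appendix B we prove that every classical protocol obeys

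$$
W_J:=\sum_{j=0}^{J}2^{j(d-2)}\big[P(2^{-j})-d\,P(0)\big]\le 11\cdot2^{d-2}\,d\,\sqrt{d_C} \tag{5}
$$

for every $J$. The quantum value of the $j$th term is at least of order $2^{j(d-4)}$, and this survives an error $\varepsilon$ as long as $4^{-j}\gg\varepsilon$. For $d\ge5$ the last usable term gives the lower bound in Eq. (3). For $d=4$ each of the roughly $\log(1/\varepsilon)$ usable terms contributes a constant, which gives Eq. (2).

## Simulation at the exponent $d-4$

If Alice sends an unbiased description of one complex coordinate to precision $\sqrt\varepsilon$, the probabilities change by $O(\varepsilon)$. This takes $O(1/\varepsilon)$ messages. Doing so for $d-4$ entries of $u$ accounts for the factor $\varepsilon^{-(d-4)}$ and leaves the ququart problem $u,v\in\mathbb C^2$.

The difficulty there is to reproduce $|z|^2$ when $z$ is very small. Bob rarely has to click in that case, so it is enough that he learns $z$ on a rare event. The event we use is that the leading digits of $v$ are a fixed rearrangement of those of $u$. Each party then knows the leading digits of the other.

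The central step is a test that recognizes this event with very few bits and makes no mistakes when $z$ is small. For larger $z$ the test can accept wrongly, but seldom enough that Bob can compensate. The idea is outlined in the Methods, and the full construction is in Appendix D.

## Classical simulation of Bell nonlocality

In the Bell setting the parties share a fixed state, each receives a measurement, and a simulation must reproduce the joint distribution of their outcomes. For a pure state of Schmidt rank $d$, Alice can steer Bob's system to any vector $|x\rangle\in\mathbb C^d$ with probability bounded away from zero. The witness (5) therefore applies to the event that both parties click. Conversely, a simulation of quantum communication gives a simulation of the correlations [2, 10].

It follows that every pure state of Schmidt rank $d\ge4$, however weakly entangled, has simulation cost $(1/\varepsilon)^{d-4+o(1)}$ (Appendix C). Two-way communication does not change this exponent.

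## Conclusion

The infinite cost found in Ref. [5] is the endpoint of a power law with exponent $d-4$. This matters for attempts to turn it into a large observable advantage. By Eq. (2), forcing a classical simulation of a ququart to use $k$ bits requires noise as low as $2^{-\Omega(k^{4/3}/\log^{1/3}k)}$. For $d\ge5$, noise $2^{-k/(d-4)-O_d(1)}$ is low enough.

Our results are asymptotic, and the constants are too poor for direct experimental use. The subpolynomial factor also remains undetermined. This gap is most significant for ququarts, where the number of bits lies between $2\log\log(1/\varepsilon)-O(1)$ and $O(\Gamma(\varepsilon))$.

## Methods

### Outline of the witness bound

The proof in Ref. [5] combines positivity with the smoothing effect of averaging over orthogonal vectors, and we use the same two ingredients. In the coordinates (4), the averaging splits into $d-2$ steps, each of which gains one derivative.

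Applying all the steps at once is not enough, because a very smooth nonnegative function can still vanish quadratically. We therefore use positivity after every step. We set aside the part of the function that is dominated by a shifted copy of itself, and average only the nonnegative excess further. Each step shrinks the excess by a factor $O(\zeta)$. The resulting inequality has the form of a corruption bound in communication complexity [11].

### Outline of the agreement test

Suppose that, after rescaling and modulo a fixed integer, $\operatorname{Re}\langle u|v\rangle$ is close to an inner product $\xi\cdot\xi'$ of two long vectors of digits. Alice sends a single residue, which combines the rescaled $\operatorname{Re}s$ with $|\xi|^2/2$. Bob adds the corresponding quantity built from $t$ and $\xi'$. If $z$ is small, he obtains $|\xi-\xi'|^2/2$, and so compares many digits at the price of one. We stagger the digits so that each successful comparison exposes a new group to which the same test applies.

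Using a sum of squares of digits to force equality goes back to Behrend [12]. Our test was also inspired by the point–line configurations of Refs. [13, 14], in which an arithmetic condition on the offsets excludes all unwanted incidences.

# Appendices

## A. Preliminaries

Measurements have finitely many outcomes. Shared randomness is independent of the inputs and otherwise unrestricted. Response functions are jointly measurable in the input and in $\lambda$. Inner products are linear in the second argument, and $f_+=\max\{f,0\}$.

The lower bounds hold in a model more general than Eq. (1).

**Definition A.1 (Rectangle model).** A function $p(x,y)$ has a rectangle model of size $d_C$ if

$$
p(x,y)=\int\sum_{c=1}^{d_C}A_{\lambda,c}(x)B_{\lambda,c}(y)\,d\mu(\lambda),
$$

where $A_{\lambda,c}$ and $B_{\lambda,c}$ take values in $[0,1]$ and $\sum_cA_{\lambda,c}(x)B_{\lambda,c}(y)\le1$ for all $x,y,\lambda$.

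Consider any protocol, one-way or interactive, with at most $d_C$ transcripts for each $\lambda$. Given $\lambda$, the probability of a transcript together with specified local outputs is a product of two factors, one for each party's own choices. Distinct transcripts are disjoint events. Hence the probability of a given output of Bob, or of a given pair of outputs, has a rectangle model of size $d_C$.

## B. Lower bound for quantum communication

### B.1 Statement of the result

**Theorem B.1.** Let $d\ge4$, $0<\varepsilon\le1/(5d^4)$ and $J=\lfloor\log_4(1/(5d^4\varepsilon))\rfloor$. Suppose that $p$ has a rectangle model of size $d_C$ and that $\big|p(x,y)-|\langle x|y\rangle|^2\big|\le\varepsilon$ for all unit vectors $x,y\in\mathbb C^d$. Then

$$
\sqrt{d_C}\ \ge\ \frac1{11\cdot2^d\,d^4}\sum_{j=0}^{J}2^{j(d-4)}. \tag{B1}
$$

The sum equals $J+1$ for $d=4$, and is at least $(20d^4\varepsilon)^{-(d-4)/2}$ for $d\ge5$. This gives the lower bounds in Eqs. (2) and (3).

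### B.2 Fixed-overlap averages

Put $\nu=d-2$ and let $\mathbb D$ be the closed unit disc. On $\mathbb C$ we use Lebesgue measure divided by $\pi$, so that $\mathbb D$ has measure one. Norms and inner products of functions refer to $L^2$ with this measure.

Alice's inputs $(u,s)\in\mathbb D^\nu\times\mathbb D$ form a set of measure $1$. Bob's inputs $(v,t)$, with $v\in\mathbb D^\nu$ and $|t|\le d$, form a set of measure $d^2$. We extend functions on these sets by zero to $\mathbb D^\nu\times\mathbb C$, and define

$$
a_{A,B}(\zeta)=\int A(u,s)\,B\big(v,\zeta-s-\langle u|v\rangle\big)\,du\,dv\,ds .
$$

For $\zeta\in[0,1]$ and $s\in\mathbb D$, the second argument of $B$ has modulus at most $d$, so it is always an allowed input.

**Lemma B.2.** For all nonnegative $A,B\in L^2(\mathbb D^\nu\times\mathbb C)$,

$$
\sum_{j\ge0}2^{j\nu}\big(a_{A,B}(2^{-j})-d\,a_{A,B}(0)\big)_+\le11\cdot2^{\nu}\,\|A\|\,\|B\|.
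$$

We first deduce the theorem, and prove the lemma in Sec. B.4.

### B.3 Proof of the lower bound

By Tonelli's theorem, $P(\zeta)=\int\sum_ca_{A_{\lambda,c},B_{\lambda,c}}(\zeta)\,d\mu(\lambda)$. Fix $\lambda$. Using Cauchy–Schwarz, $A^2\le A$, $B^2\le B$ and Definition A.1, we get

$$
\sum_c\|A_{\lambda,c}\|\,\|B_{\lambda,c}\|\le\Big(d_C\iint\sum_cA_{\lambda,c}B_{\lambda,c}\Big)^{1/2}\le d\sqrt{d_C}. \tag{B2}
$$

Summing Lemma B.2 over $c$ and integrating over $\lambda$ proves the witness inequality (5).

The unnormalized vectors in Eq. (4) have squared norms at most $d$ and $2d^2$. Hence $|\langle x|y\rangle|^2\ge|z|^2/(2d^3)$, and the overlap vanishes when $z=0$. For $j\le J$ we have $4^{-j}\ge5d^4\varepsilon\ge4d^3(d+1)\varepsilon$, so

$$
P(2^{-j})-d\,P(0)\ge\frac{4^{-j}}{2d^3}-(d+1)\varepsilon\ge\frac{4^{-j}}{4d^3}. \tag{B3}
$$

Substituting into Eq. (5) gives Eq. (B1). $\square$

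### B.4 Proof of the fixed-overlap lemma

Let $T_\zeta f(w)=f(w-\zeta)$ denote translation in the last variable. For $F\in L^2(\mathbb D\times\mathbb C)$, define

$$
(\Pi F)(v,w)=\int_{\mathbb D}F(u,w-\bar uv)\,du .
$$

Its adjoint is $(\Pi^*F)(u,w)=\int_{\mathbb D}F(v,w+\bar uv)\,dv$. Both operators are contractions, preserve nonnegativity and commute with $T_\zeta$.

**Lemma B.3 (One averaging step).** For $\zeta>0$,

$$
\|(1-T_\zeta)\Pi F\|\le2\zeta\|F\|,\qquad \sum_{j\ge0}4^j\,\|(1-T_{2^{-j}})^2\,\Pi F\|^2\le44\|F\|^2 .
$$

The same bounds hold for $\Pi^*$.

*Proof.* Taking the Fourier transform in $w\in\mathbb C=\mathbb R^2$ gives

$$
\widehat{\Pi F}(v,\xi)=\int_{\mathbb D}\widehat F(u,\xi)\,e^{-i\operatorname{Re}(\bar u\,\bar\xi v)}\,du .
$$

This is $1/\pi$ times the ordinary planar Fourier transform of $\mathbf 1_{\mathbb D}\widehat F(\cdot,\xi)$, evaluated at $\bar\xi v$. The map $v\mapsto\bar\xi v$ has Jacobian $|\xi|^2$, so Plancherel's theorem gives

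$$
\int_{\mathbb D}|\widehat{\Pi F}(v,\xi)|^2\,dv\le\frac{(2\pi)^2}{\pi^2|\xi|^2}\int_{\mathbb D}|\widehat F(u,\xi)|^2\,du=\frac4{|\xi|^2}\int_{\mathbb D}|\widehat F(u,\xi)|^2\,du .
$$

The Fourier multiplier of $1-T_\zeta$ has modulus at most $\min\{\zeta|\xi|,2\}$. This proves the first bound.

For the second, put $\theta_j=2^{-j}|\xi|$. Summing two geometric series,

$$
\frac4{|\xi|^2}\sum_j4^j\min\{\theta_j,2\}^4=4\sum_j\min\{\theta_j^2,16\,\theta_j^{-2}\}\le4\cdot\frac{32}3<44 .
$$

The proof for $\Pi^*$ is the same, with the planar transform evaluated at $-\xi u$. $\square$

*Proof of Lemma B.2.* Fix $\zeta=2^{-j}$, and write $T=T_\zeta$ and $a=a_{A,B}$. Let $\Pi_i$ act as $\Pi$ on $(u_i,w)$, replacing $u_i$ by $v_i$ and leaving the other variables fixed. Lemma B.3 holds for $\Pi_i$ after integrating over those variables. Define

$$
H_i=\Pi_i\cdots\Pi_1A,\qquad \widetilde B(v,w)=B(v,-w),\qquad K=T\,\Pi_\nu^*\widetilde B .
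$$

The substitution $w=s+\langle u|v\rangle$ shows that $a(\zeta)=\langle H_\nu,T\widetilde B\rangle$ and $a(0)=\langle H_\nu,\widetilde B\rangle$. Therefore

$$
a(\zeta)=\langle H_{\nu-1},K\rangle,\qquad a(0)=\langle TH_{\nu-1},K\rangle. \tag{B4}
$$

Now define the excess functions

$$
E_1=(H_1-2TH_1)_+,\qquad E_i=\big((1-T)\Pi_iE_{i-1}\big)_+\quad(2\le i\le\nu-1),\qquad E'=(K-2T^{-1}K)_+ .
$$

We claim that

$$
0\le E_i\le H_i,\qquad H_i\le(i+1)\,TH_i+E_i. \tag{B5}
$$

For $i=1$ this is immediate. Suppose it holds for $i-1$, and put $f=\Pi_iE_{i-1}$. Then $0\le E_i\le f\le H_i$. Applying $\Pi_i$ to the second inequality for $i-1$ gives

$$
H_i\le i\,TH_i+f\le i\,TH_i+Tf+E_i\le(i+1)\,TH_i+E_i ,
$$

which proves the claim.

Combining Eqs. (B4) and (B5) with $K\le2T^{-1}K+E'$, we obtain

$$
\begin{aligned}
a(\zeta)&\le\nu\,a(0)+\langle E_{\nu-1},K\rangle\\
&\le\nu\,a(0)+2\langle H_{\nu-1},T^{-1}K\rangle+\langle E_{\nu-1},E'\rangle
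= d\,a(0)+\langle E_{\nu-1},E'\rangle .
\end{aligned}
$$

It remains to bound the last term. Lemma B.3 gives $\|E_{\nu-1}\|\le(2\zeta)^{\nu-2}\|E_1\|$. Since $T^2H_1\ge0$, we also have the pointwise bound

$$
E_1\le|H_1-2TH_1+T^2H_1|=|(1-T)^2\Pi_1A| .
$$

In the same way $E'\le|(1-T^{-1})^2K|$, and the latter function has the same norm as $(1-T)^2\Pi_\nu^*\widetilde B$. Hence

$$
2^{j\nu}\big(a(2^{-j})-d\,a(0)\big)_+\le2^{\nu-2}\,4^j\,\|(1-T_{2^{-j}})^2\Pi_1A\|\;\|(1-T_{2^{-j}})^2\Pi_\nu^*\widetilde B\| .
$$

Sum over $j$, and apply Cauchy–Schwarz and the second bound of Lemma B.3. The result is at most $2^{\nu-2}\cdot44\,\|A\|\|B\|$. $\square$

The argument needs one averaging step on each side, that is, $\nu\ge2$. It therefore does not apply to qutrits, in agreement with the finite protocol of Ref. [5].

### B.5 Consequences

**Corollary B.4 (Variable alphabets).** Consider an exact simulation whose alphabet size $d_C(\lambda)$ depends on the shared variable. For $d\ge4$ we have $\mathbb E\sqrt{d_C(\lambda)}=\infty$. For $d\ge5$ there is $c'_d>0$ such that $\Pr\{d_C(\lambda)>N\}\ge c'_d\,N^{-1/(d-4)}$ for all $N\ge1$.

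*Proof.* Equation (B2) holds for each $\lambda$, so Eq. (5) holds with $\mathbb E\sqrt{d_C(\lambda)}$ on the right. The quantum value of $W_J$ diverges with $J$, which proves the first statement.

For the second, replace the strategy on the event $d_C(\lambda)>N$ by one that uses a single message. The new protocol has $N$ messages, and its error is at most the probability of that event. Now apply Theorem B.1. $\square$

The first statement strengthens the result $\mathbb E\,d_C(\lambda)=\infty$ of Ref. [6].

**Remark B.5 (Finitely many settings).** Restrict both inputs to an $\varepsilon/8$-net of the unit sphere, which has $\varepsilon^{-O(d)}$ elements. A protocol with error $\varepsilon/2$ on the net has error at most $\varepsilon$ on all inputs once each party rounds to the net. Thus Eq. (B1) already applies to a finite experiment.

## C. Classical simulation of Bell correlations

**Theorem C.1.** Let $|\Psi\rangle$ be a pure bipartite state of Schmidt rank $d\ge4$. Let $C_\Psi(\varepsilon)$ be the least number of messages needed to reproduce the joint statistics of all local measurements within total variation distance $\varepsilon$. Then $C_\Psi(\varepsilon)$ obeys the bounds in Eqs. (2) and (3), with the lower constant depending on $\Psi$. The lower bound already holds for binary projective measurements, and for interactive protocols with transcripts counted as messages.

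*Proof.* Write $|\Psi\rangle=\sum_{i=1}^d\sqrt{w_i}\,|ii\rangle$ and $w=\min_iw_i>0$. Given a unit vector $x$, let Alice test the projector onto the direction $\sum_i\bar x_iw_i^{-1/2}|i\rangle$, and let Bob test $|y\rangle\langle y|$. Both click with probability

$$
\Big(\sum_i|x_i|^2/w_i\Big)^{-1}|\langle x|y\rangle|^2\ \ge\ w\,|\langle x|y\rangle|^2 ,
$$

and this probability vanishes when $x\perp y$. Its classical counterpart has a rectangle model, so Eq. (5) applies. Equation (B3) now holds with right-hand side $w\,4^{-j}/(4d^3)$ whenever $4^{-j}\ge5d^4\varepsilon/w$. This gives Eq. (B1) with an additional factor $w$ and with $\varepsilon/w$ in place of $\varepsilon$.

For the upper bound we use the standard reduction [2, 10]. Alice samples her outcome from its quantum marginal. She then simulates the transmission of Bob's conditional state, which lies in a fixed $d$-dimensional subspace, and Bob uses the compression of his measurement to that subspace. Hence $C_\Psi(\varepsilon)\le C(d,\varepsilon)$, and Theorem D.1 applies. $\square$

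## D. Classical simulation of noisy quantum communication

**Theorem D.1.** For every $d\ge4$ there is a constant $K_d$ such that $C_{\rm dep}(d,\varepsilon)\le\varepsilon^{-(d-4)}2^{K_d\Gamma(\varepsilon)}$ for all sufficiently small $\varepsilon$.

Sections D.1–D.3 construct a nonnegative estimator of $|z|^2$ for small $z$ and $u,v\in\mathbb C^2$. Section D.4 turns it into an estimator of the fidelity in any dimension. Section D.5 extends it to all measurements and removes the remaining error.

All protocols are one-way. Alice sends every part of her message at once and never learns whether Bob has rejected.

### D.1 The two-coordinate problem

Let $\eta>0$ be sufficiently small, and put $L=\log(1/\eta)$ and $\Gamma=\Gamma(\eta)$. Define

$$
m=\big\lceil(L/\log L)^{1/4}\big\rceil,\qquad \ell=\lceil m\log L\rceil,\qquad \kappa=\lceil\sqrt L\,\rceil,
$$

$$
g=2^\ell,\qquad Q=g^{m+1},\qquad G=8^\kappa,\qquad \tau=Q^{-2m}/G .
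$$

Let $q$ be the largest power of two with $q\le g/(10\sqrt m)$. We may assume $m\ge3$ and $g\ge128$. The parameters are chosen so that

$$
m^2\ell,\quad L/m,\quad (L\log m)/\ell,\quad \kappa,\quad \log(1/\tau)\quad\text{are all }O(\Gamma). \tag{D1}
$$

Alice holds $(u,s)\in\mathbb C^2\times\mathbb C$, Bob holds $(v,t)\in\mathbb C^2\times\mathbb C$, and $z=s+t+\langle u|v\rangle$. We identify $\mathbb C^2$ with $\mathbb R^4$ and write $u\cdot v=\operatorname{Re}\langle u|v\rangle$.

**Proposition D.2.** For inputs with $|s|,|u_i|,|v_i|\le1$, there is a protocol using $O(\Gamma)$ bits in which Bob outputs a number $Y\in[0,1/G]$ such that

$$
\big|\,\mathbb EY-|z|^2\big|\le115\,\eta\qquad\text{whenever }|z|\le\tau/2 .
$$

We first randomize the inputs. Call them *normalized* if $(u,s,v)$ is uniform on $[0,1)^4\times[0,1)^2\times[0,1)^4$ and $t=z-s-\langle u|v\rangle$. The behavior of any protocol on normalized inputs depends only on $z$.

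**Lemma D.3 (Normalization).** Suppose $|s|,|u_i|,|v_i|\le2$. There is a protocol using $O(1)$ bits in which Bob continues with probability exactly $5^{-4}$. Conditioned on this event, the parties hold normalized inputs with the same value of $z$.

*Proof.* The parties share independent uniform variables $\alpha\in[0,1)^4$, $\beta\in[-3,2]^4$ and $\gamma\in[0,1)^2$. Bob sets $v'=v-\beta$ and continues if $v'\in[0,1)^4$. Alice separates integer and fractional parts in

$$
u+\alpha=N+u',\qquad s+\langle u|\beta\rangle+\gamma=N_0+s',
$$

and sends the bounded integer vectors $N$ and $N_0$. Bob sets $t'=t+N_0-\gamma+\langle N-\alpha|v'\rangle$. Then $s'+t'+\langle u'|v'\rangle=z$. For each $\beta$ the pair $(u',s')$ is uniform, and $v'$ is uniform when Bob continues. $\square$

### D.2 A protocol for a single scale

**Lemma D.4.** For each $\sigma\in[\sqrt\eta/2,\tau]$ there are a number $p\ge G^2\sigma^2$ and a protocol for normalized inputs, using $O(\Gamma)$ bits, in which Bob either rejects, or accepts and outputs $\hat z\in\mathbb C$. It has the following properties.

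(a) If $|z|\le G\sigma$, Bob accepts with probability exactly $p$, and $|\hat z-z|\le\sigma/G$ whenever he accepts.

(b) For every $z$, Bob accepts with probability at most $\max\{p,|z|^2\}$.

*Proof.* For $k\ge0$ put

$$
h_k=Q^{-(k+m)},\qquad R_k=Q^{-(2k+m-1)} .
$$

Let $n\ge0$ be the largest integer with $h_n^2\ge G\sigma$. It exists because $h_0^2=G\tau$. Set $h=h_n$ and $p=h^4$. Then

$$
G\sigma\le h^2\le R_n,\qquad h^2<Q^2G\sigma,\qquad n\le L/(m\ell), \tag{D2}
$$

where the last bound follows from $Q^{-2n}\ge\sqrt\eta/2$.

**Digits.** For $1\le k\le n$ and $0\le i<m$, let $\omega_{k,i}=g^iQ^{-k-i}$. These are distinct powers of $g$, because the exponent determines $i$ modulo $m+1$ and then determines $k$. They all lie in $[h,1/Q]$.

Among the binary places of value at least $h$, call those of value $2^l\omega_{k,i}$ with $0\le l<\log q$ *active*, and the others *inactive*. Alice sends the inactive bits of the four coordinates of $u$ and subtracts their contribution $u^\circ$ from $u$. Bob adds $\langle u^\circ|v\rangle$ to $t$, so $z$ is unchanged. He rejects unless all inactive bits of $v$ vanish. If he does not reject, then

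$$
u=[a]+e,\qquad v=[a']+e',\qquad\text{where}\quad [a]:=\sum_{k,i}a_{k,i}\,\omega_{k,i},
$$

with digits $a_{k,i},a'_{k,i}\in\{0,\dots,q-1\}^4$ and remainders $e,e'\in[0,h)^4$. Digits with indices outside the stated range are taken to be zero.

The digits with first index $k$ form *layer* $k$. We write $[a]_{<k}$ and $[a]_{\ge k}$ for the partial sums over layers. Define the mirror image by $\check a_{k,i}=a_{k,m-1-i}$. We say that layer $k$ *agrees* if $a'_{k,i}=\check a_{k,i}$ for all $i$. Alice uses $\check a$ as her guess for $a'$, and Bob uses $\check a'$ as his guess for $a$.

**The test for layer $k$.** Put $u^{(k)}=u-[a]_{<k}$ and $v^{(k)}=v-[a']_{<k}$. For $i\ge0$ define

$$
\xi_i=\sum_{j=0}^{i}a_{k+j,\,i-j}\,g^{-j},
$$

and define $\xi'_i$ from $a'$ in the same way. The vector $g^i\xi_i$ has integer coordinates. The coordinates of $\xi_i$ lie in $[0,q]$, and those of $\xi_i-a_{k,i}$ lie in $[0,q/g]$. Regrouping the digits gives

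$$
[a]_{\ge k}=Q^{-k}\sum_{i\ge0}g^{-mi}\,\xi_i. \tag{D3}
$$

Let $F=Q^{2k}g^{m(m-1)}=g^{1-m}/R_k$. Alice and Bob compute, respectively,

$$
\alpha_k=F\big(\operatorname{Re}s+u^{(k)}\cdot[\check a]_{<k}\big)+\tfrac12\sum_{i<m}|\xi_i|^2,\qquad
\beta_k=F\big(\operatorname{Re}t+[\check a']_{<k}\cdot v\big)+\tfrac12\sum_{i<m}|\xi'_i|^2 .
$$

Alice sends $\alpha_k$ modulo $g^2$, rounded to the nearest multiple of $1/10$. The test passes if the sum of this number and $\beta_k$ is within $1/5$ of $g^2\mathbb Z$. Bob accepts if his inactive bits vanish and all $n$ tests pass.

**Correctness of the test.** We claim that *if $|z|\le R_k$ and all layers before $k$ agree, then test $k$ passes if and only if layer $k$ agrees.*

Under this hypothesis both guesses are correct on the earlier layers. Since

$$
u\cdot v=[a]_{<k}\cdot v+u^{(k)}\cdot[a']_{<k}+u^{(k)}\cdot v^{(k)},
$$

we have

$$
\alpha_k+\beta_k=F\operatorname{Re}z-F\,u^{(k)}\cdot v^{(k)}+\tfrac12\sum_{i<m}\big(|\xi_i|^2+|\xi'_i|^2\big). \tag{D4}
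$$

The first term has modulus at most $g^{1-m}$.

In the second term, the coordinates of $[a]_{\ge k}$ and of $v^{(k)}$ are at most $2qQ^{-k}$ and $3qQ^{-k}$ respectively. Dropping the remainders $e$ and $e'$ therefore changes it by at most $20qhQ^{-k}F\le20q/Q\le2g^{-m}$. By Eq. (D3), what remains is

$$
F\,[a]_{\ge k}\cdot[a']_{\ge k}=\sum_{i,i'\ge0}g^{m(m-1-i-i')}\,\xi_i\cdot\xi'_{i'} .
$$

We split this sum according to $i+i'$.

- If $i+i'=m-1-j$ with $j\ge1$, the term lies in $g^{mj-(m-1-j)}\mathbb Z\subseteq g^2\mathbb Z$.
- The terms with $i+i'=m-1$ sum to $\sum_{i<m}\xi_i\cdot\xi'_{m-1-i}$.
- The terms with $i+i'>m-1$ sum to at most $\sum_{j\ge1}4q^2(m+j)g^{-mj}\le16mq^2g^{-m}\le g^{2-m}$.

The three error terms total less than $0.02$, and rounding adds at most $0.05$. Modulo $g^2$, Bob's sum is therefore within $0.07$ of

$$
D=\tfrac12\sum_{i<m}|\xi_i-\xi'_{m-1-i}|^2 .
$$

If layer $k$ agrees, all $4m$ coordinate differences are at most $q/g$ in modulus. Then $D\le2m(q/g)^2\le0.02$, and the test passes.

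If it does not agree, some difference is at least $1-q/g\ge0.9$. Then $0.4\le D\le2mq^2\le g^2/50$, and the test fails. This proves the claim.

**Acceptance probability.** For $0\le k\le n$, let $\mathsf E_k$ be the event that Bob's inactive bits vanish and the first $k$ layers agree. Given Alice's input, $v$ is uniform, and $\mathsf E_k$ is a union of $q^{4m(n-k)}$ cubes of side $h$. Since $q^m\le Q$,

$$
\Pr(\mathsf E_k)=\big(h\,q^{m(n-k)}\big)^4\le h_k^4,\qquad \Pr(\mathsf E_n)=p .
$$

If $|z|\le R_n$, the claim and induction on the layers show that Bob accepts exactly on $\mathsf E_n$.

If $|z|>R_n$, let $k$ be the largest index with $|z|\le R_k$, or $k=0$ if there is none. Acceptance then implies $\mathsf E_k$, and $h_k^2\le R_{k+1}<|z|$. So Bob accepts with probability at most $|z|^2$. This proves (b) and the first part of (a).

**The estimate.** Put $\Lambda=5Q^2G^2$. Alice sends $\hat e$, obtained by rounding the coordinates of $e$ down to multiples of $h/\Lambda$. On $\mathsf E_n$ we have

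$$
z=\big(s+\langle e-\hat e\,|\,[\check a]\rangle\big)+\big(t+\langle[\check a']+\hat e\,|\,v\rangle\big)+\langle e-\hat e|e'\rangle ,
$$

and the last term has modulus at most $4h^2/\Lambda$.

Alice knows the first bracket. She sends its real and imaginary parts modulo $4R_n$, rounded to the nearest multiples of $h^2/\Lambda$. Bob knows the second bracket. He adds it and lets $\hat z$ be the representative of the sum in $[-2R_n,2R_n)^2$.

The total error is at most $5h^2/\Lambda<R_n$, so no wrap-around occurs when $|z|\le R_n$. In that case Eq. (D2) gives $|\hat z-z|\le5h^2/\Lambda\le\sigma/G$, which completes (a).

**Communication cost.** The inactive bits number

$$
4\big[(n+m)\log Q-nm\log q\big]=4\big[m(m+1)\ell+n\ell+nm\log(g/q)\big],
$$

where $g/q\le20\sqrt m$. The tests use $n\log(10g^2)=O(n\ell)$ bits. The estimate uses $4\log\Lambda+2\log(4\Lambda Q^{m+1})=O(m^2\ell+\kappa)$ bits. By Eqs. (D1) and (D2), the total is $O(\Gamma)$. $\square$

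### D.3 Combining the scales

We now prove Proposition D.2. Bob will use a weight function $\varphi$, chosen to compensate for false acceptances and for the error in $\hat z$.

**The mean for a given weight.** Let $j$ range over the integers from $j_0=\lfloor-L/2\rfloor$ to $j_1=\log\tau$. There are $N_1\le L$ of them. Put $\sigma_j=2^j$, and let $p_j$ be the corresponding number in Lemma D.4.

Multiply $s,t,v$ by a shared uniform phase, normalize, and run Lemma D.4 at scale $\sigma_j$. Conditioned on Bob continuing in Lemma D.3, the joint law of acceptance and of $\hat r=|\hat z|$ depends only on $r=|z|$. We denote its expectation by $\mathbb E_{j,r}$.

Let $X$ be the Banach space of bounded Lipschitz functions on $\mathbb R$, with norm $\|\varphi\|_X=\|\varphi\|_\infty+\operatorname{Lip}\varphi$. For $\varphi\in X$ define

$$
\varphi_j(r)=r^2\,\big(1-|\log r-j|\big)_+\,\varphi(\log r),\qquad
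\Phi_\varphi(r)=\sum_j\frac1{p_j}\,\mathbb E_{j,r}\big[\mathbf 1_{\rm accept}\,\varphi_j(\hat r)\big],
$$

with $\varphi_j(0)=0$. The function $\varphi_j$ vanishes outside $(\sigma_j/2,2\sigma_j)$. It is bounded by $4\sigma_j^2\|\varphi\|_X$ and has Lipschitz constant at most $7\sigma_j\|\varphi\|_X$. For $\log r\in[j_0,j_1]$ we have $\sum_j\varphi_j(r)=r^2\varphi(\log r)$.

Compare the $j$th term of $\Phi_\varphi(r)$ with $\varphi_j(r)$.

- If $r\le G\sigma_j$, Lemma D.4(a) bounds their difference by $7\sigma_j^2\|\varphi\|_X/G$. Both vanish unless $\sigma_j\le4r$, so the difference is at most $112\,r^2\|\varphi\|_X/G$.
- If $r>G\sigma_j$, then $\varphi_j(r)=0$. By Lemma D.4(b), the term has modulus at most $4\sigma_j^2\|\varphi\|_X\max\{1,r^2/p_j\}\le4r^2\|\varphi\|_X/G^2$.

Define $(\mathcal E\varphi)(w)=4^{-w}\Phi_\varphi(2^w)-\varphi(w)$ for $w\in[j_0,j_1]$, and $(\mathcal E\varphi)(w)=0$ elsewhere. Then $\mathcal E$ is a linear map from $X$ to bounded measurable functions, and

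$$
\|\mathcal E\varphi\|_\infty\le\frac{112L}{G}\,\|\varphi\|_X. \tag{D5}
$$

For $r\le2\sigma_{j_0}$ only the first case occurs, so

$$
|\Phi_\varphi(r)|\le\sum_{\sigma_j\le4r}4\sigma_j^2\,\|\varphi\|_X\le86\,r^2\|\varphi\|_X. \tag{D6}
$$

**Choice of the weight.** We would like to solve $\varphi+\mathcal E\varphi=1$, but $\mathcal E\varphi$ need not be Lipschitz. We therefore cancel only its slowly varying part, and average the rest away by a random dilation.

Let $Uf(w)$ be the average of $f$ over $[w,w+1/\kappa]$. Let $Vf(w)$ be its average over $[w,w+\delta_0]$, where $\delta_0=2^{-\kappa}/(2\kappa)$. These operators commute and preserve constants. Since $\operatorname{Lip}(Uf)\le2\kappa\|f\|_\infty$,

$$
\|(1-V)Uf\|_\infty\le2^{-\kappa}\|f\|_\infty. \tag{D7}
$$

Define

$$
\mathcal P=1-(1-V)^\kappa=V\sum_{i=0}^{\kappa-1}(1-V)^i .
$$

Then $\|\mathcal Pf\|_X\le(1+2/\delta_0)2^\kappa\|f\|_\infty\le5\kappa4^\kappa\|f\|_\infty$. By Eq. (D5) and $G=8^\kappa$, the operator $\mathcal{PE}$ has norm at most $560\,\kappa L\,2^{-\kappa}\le1/4$ on $X$ when $\eta$ is small.

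The equation $\varphi=1-\mathcal{PE}\varphi$ thus has a unique solution in $X$, which we now fix. It satisfies $\|\varphi-1\|_X\le1/3$. In particular $\varphi>0$, $\|\varphi\|_X\le4/3$ and $\|\mathcal E\varphi\|_\infty\le1$. Moreover,

$$
\varphi+\mathcal E\varphi=1+(1-V)^\kappa\mathcal E\varphi. \tag{D8}
$$

**The protocol.** The parties share a uniform index $j$, a uniform phase $\theta$, and a sum $\omega$ of $\kappa$ independent variables uniform on $[0,1/\kappa]$. They multiply $s,t,v$ by $2^\omega e^{i\theta}$, apply Lemma D.3, and run Lemma D.4 at scale $\sigma_j$. If Bob continues and accepts, he outputs

$$
Y=5^4N_1\,4^{-\omega}\,\varphi_j(\hat r)/p_j .
$$

Otherwise he outputs $0$. The protocol uses $O(\Gamma)$ bits. Since $p_j\ge G^2\sigma_j^2$, we have $0\le Y\le O(L/G^2)$, which is at most $1/G$ for small $\eta$.

**Correctness.** With $r=|z|$, the mean is $\mathbb EY=\mathbb E_\omega\big[4^{-\omega}\Phi_\varphi(2^\omega r)\big]$. If $\sigma_{j_0}\le r\le\tau/2$, then $\log r+\omega\in[j_0,j_1]$. Averaging over $\omega$ is the operator $U^\kappa$, so Eq. (D8) gives

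$$
\mathbb EY=r^2\Big(1+\big[((1-V)U)^\kappa\,\mathcal E\varphi\big](\log r)\Big).
$$

By Eq. (D7), this differs from $r^2$ by at most $2^{-\kappa^2}\le\eta$.

If $r<\sigma_{j_0}\le\sqrt\eta$, Eq. (D6) gives $0\le\mathbb EY\le115\,r^2$, so the error is at most $115\,\eta$. This proves Proposition D.2. $\square$

### D.4 Estimating the fidelity in any dimension

From now on, fix $d\ge4$ and take $\eta=\varepsilon^{d+1}$. Then $\Gamma(\eta)=O_d(\Gamma(\varepsilon))$, and $\tau=\varepsilon^{o(1)}$ tends to zero with $\varepsilon$. Write $f(x,y)=|\langle x|y\rangle|^2$.

**Proposition D.5.** There is a protocol with $\varepsilon^{-(d-4)}2^{O_d(\Gamma(\varepsilon))}$ messages in which Alice receives a unit vector $x\in\mathbb C^d$, and Bob can compute a number $Z(y)\ge0$ for every unit vector $y$, such that

$$
|\mathbb EZ(y)-f(x,y)-\varepsilon|\le115\,\eta .
$$

Moreover, $|Z(y)-f(x,y)|\to0$ as $\varepsilon\to0$, uniformly in $x$, $y$ and the randomness.

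*Proof.* Put $\delta=\tau/(100d^{3/2})$. Alice first sends the following, using $O_d(\Gamma(\varepsilon))$ bits:

- a deterministic rounding $\hat x$ of $x$, and two independent unbiased random roundings $x^{(1)},x^{(2)}$, all within distance $\delta$ of $x$;
- the first index $i$ that maximizes $|x_i|$;
- an independent bit $\chi$ that equals $1$ with probability $|x_i|^2$.

The parties also share a uniform index $j\in\{1,\dots,d\}$. If $j=i$, Alice sends nothing more. Otherwise she sets $s=\overline{x_j/x_i}$ and $u_l=x_l/x_i$ for $l\ne i,j$, all of modulus at most one. Call the first two of these indices $l$ *main*, and let $I_{ij}$ be the set of the other $d-4$. She sends the message of Proposition D.2 for $s$ and the main coordinates.

For each $l\in I_{ij}$ she uses subtractive dithering [15]. The parties share $\theta_l$, uniform on $[0,\sqrt\varepsilon)^2$. Alice sends the point of $\sqrt\varepsilon\,\mathbb Z^2$ nearest to $u_l+\theta_l$, and Bob subtracts $\theta_l$ to obtain $\tilde u_l$. The errors $\tilde u_l-u_l$ are independent and uniform on a centered square, with mean square $\varepsilon/6$. Each such coordinate takes $O(1/\varepsilon)$ values, which gives the stated message count.

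Bob distinguishes two cases. The choice between them is a deterministic function of $x$ and $y$.

**Large overlap.** If $|\langle\hat x|y\rangle|\ge4\delta$, he sets

$$
Z(y)=\operatorname{Re}\big(\langle y|x^{(1)}\rangle\langle x^{(2)}|y\rangle\big)+\varepsilon .
$$

By independence, the mean is $f+\varepsilon$. The first term differs from $f$ by at most $2\delta\sqrt f+\delta^2$, and it is nonnegative because $\sqrt f\ge3\delta$.

**Small overlap.** Otherwise $\sqrt f\le5\delta$. Let $y_\perp$ be $y$ with its $i$th coordinate removed. If $\|y_\perp\|\le1/(4\sqrt d)$, then

$$
\sqrt f\ge|x_i||y_i|-\|y_\perp\|\ge\frac1{2\sqrt d}>5\delta ,
$$

which is impossible. So the first index $j(y)\ne i$ that maximizes $|y_j|$ satisfies $|y_{j(y)}|\ge1/(4d)$.

When $j=j(y)$, Bob sets $t=y_i/y_j$ and $v_l=y_l/y_j$ for $l\ne i,j$. Then $|v_l|\le1$ and

$$
\langle x|y\rangle=\bar x_iy_j\,z,\qquad z=s+t+\sum_{l\ne i,j}\bar u_lv_l .
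$$

Let $\tilde z$ be obtained from $z$ by replacing $u_l$ with $\tilde u_l$ for $l\in I_{ij}$. Bob knows these terms and absorbs them into $t$, so $\tilde z$ is an instance of the two-coordinate problem. For small $\varepsilon$,

$$
|\tilde z|\le20d^{3/2}\delta+d\sqrt\varepsilon\le\frac\tau2,\qquad \mathbb E|\tilde z|^2=|z|^2+\frac\varepsilon6\sum_{l\in I_{ij}}|v_l|^2 .
$$

He computes $Y$ as in Proposition D.2, taking $Y=0$ if $j\ne j(y)$, and sets

$$
Z(y)=d\,\chi\,|y_{j(y)}|^2\,Y+\varepsilon-\chi\,\frac\varepsilon6\sum_{l\in I_{i\,j(y)}}|y_l|^2 .
$$

The factor $d$ compensates for $\Pr\{j=j(y)\}=1/d$, and the last term cancels the bias from dithering. Hence $\mathbb EZ(y)$ is within $115\,\eta$ of $f+\varepsilon$. Finally, $0\le Z(y)\le d/G+\varepsilon$ and $f\le25\delta^2$, so their difference tends to zero uniformly. $\square$

### D.5 Extension to any POVM and exactness

It suffices to treat pure states and rank-one measurements. Alice can sample a pure state from a spectral decomposition of $\rho$, and Bob can refine his effects spectrally and merge the outcomes afterwards. So let $M_b=\gamma_b|y_b\rangle\langle y_b|$ and $f_b=f(x,y_b)$. Then $\sum_b\gamma_b=d$ and $\sum_b\gamma_bf_b=1$.

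**Normalization.** Put $Z_b=Z(y_b)/(1+d\varepsilon)$ and $S=\sum_b\gamma_bZ_b$. For small $\varepsilon$, both $Z_b$ and $|\langle\hat x|y_b\rangle|^2$ are always within $\theta_0=1/(10d^2)$ of $f_b$. In particular $|S-1|\le d\theta_0$. Define

$$
H=\Big\{b:|\langle\hat x|y_b\rangle|^2\ge\frac1{2d}\Big\},\qquad \gamma_H=\sum_{b\in H}\gamma_b .
$$

Since $\sum_{b\notin H}\gamma_bf_b\le\frac12+d\theta_0\le\frac34$, we have $\gamma_H\ge1/4$. Bob outputs $b$ with probability

$$
\pi_b=\gamma_bZ_b+(1-S)\,\frac{\gamma_b}{\gamma_H}\,\mathbf 1_{b\in H}.
$$

These numbers sum to one. They are clearly nonnegative for $b\notin H$. For $b\in H$ we have $\pi_b/\gamma_b\ge1/(2d)-2\theta_0-4d\theta_0\ge0$.

The set $H$ does not depend on the randomness, so Proposition D.5 gives

$$
\mathbb E\pi_b=\gamma_b\,\frac{f_b+\varepsilon}{1+d\varepsilon}+\Delta_b(x,M),\qquad \sum_b\Delta_b=0,\qquad |\Delta_b|\le115(1+4d)\,\varepsilon^{d+1}\gamma_b. \tag{D9}
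$$

**Removing the residual error.** Put $N=\lceil1/\varepsilon\rceil$ and $D_N=\binom{N+d-1}{d-1}\le(3/\varepsilon)^{d-1}$. For a uniform unit vector $x'$, the fidelity $f(x,x')$ has density $(d-1)(1-f)^{d-2}$. It follows that $D_Nf(x,x')^N$ is a probability density for $x'$, under which $f(x,x')$ has mean $(N+1)/(N+d)$. Write $\mathbb E'$ for the corresponding expectation. Invariance under the unitaries that fix $x$ gives

$$
\mathbb E'f(x',y)=\frac{Nf(x,y)+1}{N+d}. \tag{D10}
$$

The shared randomness selects one of two branches.

1. With probability $1-\varepsilon$, Alice samples $x'$ from this density, and the parties run the protocol above on $x'$.
2. With probability $\varepsilon$, they use a shared uniform unit vector $x''$. Alice sends a bit $\chi'$ that equals $1$ with probability $f(x,x'')^N$. Bob outputs $b$ with probability
$$
\frac{\gamma_b}d-\chi'\,\frac{1-\varepsilon}{\varepsilon}\,D_N\,\Delta_b(x'',M).
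$$

Bob can evaluate $\Delta_b(x'',M)$ because he knows both of its arguments. By Eq. (D9), the subtracted terms sum to zero and are $O_d(\varepsilon)\gamma_b$. The second branch is therefore a valid distribution for small $\varepsilon$.

The first branch contributes the error $(1-\varepsilon)\,\mathbb E'\Delta_b(x',M)$, and the second contributes exactly its negative. By Eq. (D10), the total is

$$
p_C(b\mid x,M)=(1-\varepsilon)\,\gamma_b\,\frac{\mathbb E'f(x',y_b)+\varepsilon}{1+d\varepsilon}+\varepsilon\,\frac{\gamma_b}d
=\gamma_b\Big(\mathcal Vf_b+\frac{1-\mathcal V}d\Big),
$$

where

$$
\mathcal V=\frac{(1-\varepsilon)N}{(N+d)(1+d\varepsilon)}\ge1-(2d+1)\varepsilon .
$$

These are exactly the statistics of $\mathcal V|x\rangle\langle x|+(1-\mathcal V)\mathbb 1/d$. Bob can lower the visibility further at no cost, by sometimes outputting $b$ with probability $\gamma_b/d$. Hence

$$
C_{\rm dep}\big(d,(2d+1)\varepsilon\big)\le\varepsilon^{-(d-4)}\,2^{O_d(\Gamma(\varepsilon))},
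$$

and rescaling $\varepsilon$ proves Theorem D.1. $\square$
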